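\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Kane Oscillator with Heavy Holes of Finite Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
The Kane oscillator is solved for the eight-band Hamiltonian with the remote-band terms, which give the heavy holes a finite mass. For any ellipsoidal dot, with warping and homogeneous strain, the problem splits exactly into finite matrices. In the spherical case all levels and wave functions are found in closed form. Sharp conditions are obtained for the confinement of the holes and for the absence of levels in the band gap.
\end{abstract}

\section{Introduction}

Analytical work on quantum dots rests mainly on two models of confinement, the rectangular well and the parabolic well. In InAs, InSb, GaAs and similar compounds either model has to be combined with a multiband Hamiltonian. For a spherical rectangular well the eight-band problem leads to transcendental equations in Bessel functions [1,2]. For a scalar parabolic potential we know of no exact solution. The electrons have been treated approximately [3], and the holes, including the effects of warping and shape, numerically or by perturbation theory [4,5].

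Gashimzade and Babaev [6] obtained a solvable model, the Kane oscillator, by introducing the confinement through the momentum, as in the Dirac oscillator [7]. They found a cubic equation for the levels of electrons, light holes and split-off holes. An inverse-square term was added later in [8]. The solution of [6] has three restrictions: the dot is spherical, the bands are isotropic, and the remote bands are omitted. Because of the last one the heavy holes are not quantized and form a single infinitely degenerate level.

Here these three restrictions are removed. We reduce the general problem to finite matrices by means of a conserved number of quanta. Invariants of this kind are known for the Dirac oscillator and its isospin extensions [9] and for bulk Landau levels [10]. For the spherical dot we obtain the complete spectrum, equations (\ref{quartic}), (\ref{edge1}) and (\ref{edge2}), which contains the result of [6] as a special case. We then determine which band parameters confine the holes and which leave the gap empty.

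Let the bulk Hamiltonian, for any number of bands, be
\[
H_0+\sum_i k_iP_i+\sum_{i,j}k_iD_{ij}k_j ,
\]
where $H_0$ and $P_i$ are Hermitian matrices and $D_{ij}^\dagger=D_{ji}$. We neglect inversion asymmetry. Then there is a diagonal matrix $\beta$ with entries $\pm1$, the parities of the Bloch functions up to a common sign, which commutes with $H_0$ and $D_{ij}$ and anticommutes with $P_i$. Warping and homogeneous strain preserve this property. The confinement is introduced by
\begin{equation}\label{H}
\boldsymbol\Pi=\mathbf k-i\beta\Lambda\mathbf r,\qquad
H=H_0+\sum_i\Pi_iP_i+\sum_{i,j}\Pi_iD_{ij}\Pi_j^\dagger ,
\end{equation}
where $\mathbf k=-i\nabla$. The real positive definite symmetric matrix $\Lambda$ fixes the size, shape and orientation of the dot. The order of factors in (\ref{H}) is the one produced by second-order elimination of remote bands, since $\Pi_iP_i\,\Pi_jP_j=\Pi_iP_iP_j\Pi_j^\dagger$. Interchanging $\Pi_i$ and $\Pi_j^\dagger$ only adds a constant matrix to $H_0$. Put
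\[
\mathbf a=\nabla+\Lambda\mathbf r,\qquad \mathbf a^\dagger=-\nabla+\Lambda\mathbf r .
\]
Then $\boldsymbol\Pi=-i\mathbf a$ for $\beta=1$ and $\boldsymbol\Pi=i\mathbf a^\dagger$ for $\beta=-1$.

In the eight-band model let $u$ be the spinor envelope of the Bloch function $S$ ($\beta=1$), and let $\mathbf v=(v_1,v_2,v_3)$ be those of $X,Y,Z$ ($\beta=-1$). Without strain the system of equations is
\begin{gather}
Eu=(E_g+A\,\mathbf a\cdot\mathbf a^\dagger)u+P\,\mathbf a\cdot\mathbf v,\label{c}\\
E\mathbf v=P\,\mathbf a^\dagger u-W\mathbf v-\frac\Delta3\,\boldsymbol\sigma(\boldsymbol\sigma\cdot\mathbf v),\label{v}\\
(W\mathbf v)_m=\mu\,(\mathbf a^\dagger\!\cdot\mathbf a)\,v_m+\nu_1a_m^\dagger(\mathbf a\cdot\mathbf v)
+\nu_2\sum_n a_n^\dagger a_mv_n+c\,a_m^\dagger a_mv_m .\label{W}
\end{gather}
Here $E_g>0$ is the band gap, $\Delta\ge0$ is the spin-orbit splitting, and the real number $P\neq0$ is the Kane matrix element. The constant $A$ is the free-electron and remote-band contribution to the conduction band. The operator $\frac13\boldsymbol\sigma(\boldsymbol\sigma\cdot\ )$ is the orthogonal projector on the split-off band. The remaining constants are
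\[
\mu=\gamma_1-2\gamma_2,\qquad \nu_1+\nu_2=6\gamma_3,\qquad c=6(\gamma_2-\gamma_3),
\]
where $\gamma_i$ are the modified Luttinger parameters [10] multiplied by $\hbar^2/2m_0$. We leave the division of $6\gamma_3$ into $\nu_1$ and $\nu_2$ arbitrary. This covers both the symmetrized Hamiltonian and the Burt--Foreman one [11]. The model of [6] has $A=\mu=\nu_1=\nu_2=c=0$ and $\Lambda=\lambda I$.

\section{The Energy Spectrum}

Since $\Lambda$ is symmetric, $[a_i,a_j]=0$ and $[a_i,a_j^\dagger]=2\Lambda_{ij}$. We can therefore use the Bargmann representation [12],
\[
\mathbf a^\dagger=T\mathbf z,\qquad \mathbf a=T\boldsymbol\partial,\qquad
T=(2\Lambda)^{1/2},\qquad \partial_i=\partial/\partial z_i .
\]
A polynomial $F(\mathbf z)$ stands for the function $F(T^{-1}\mathbf a^\dagger)\psi_0$, where $\psi_0\propto\exp(-\mathbf r\cdot\Lambda\mathbf r/2)$ is normalized. Its squared norm is $\pi^{-3}\int|F|^2e^{-|\mathbf z|^2}d^6z$, and $\partial_i$ is the adjoint of $z_i$.

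For $N=-1,0,1,\dots$ define the \emph{shell} $N$ as the space of states whose components are homogeneous polynomials of degree $N$ for $\beta=1$ and of degree $N+1$ for $\beta=-1$. The terms with $H_0$ and $D_{ij}$ in (\ref{H}) change neither $\beta$ nor the degree. The terms with $P_i$ lower the degree by one in passing from $\beta=-1$ to $\beta=1$, and raise it by one in the opposite direction. Thus $H$ maps every shell into itself.

The shells are finite-dimensional and mutually orthogonal, and they span the Hilbert space. Hence $H$ is essentially self-adjoint on their finite sums, and we have the following result.

\emph{For any $\Lambda$ and any number of bands, the Hamiltonian (\ref{H}) has a complete orthonormal set of eigenfunctions, each a polynomial times $\psi_0$. Its levels are exactly the eigenvalues of its finite Hermitian blocks on the shells.}

Since $\mathbf r=(2\Lambda)^{-1}(\mathbf a+\mathbf a^\dagger)$, dipole transitions obey the exact rule $N\to N\pm1$.

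In the eight-band model a shell has $(N+1)(N+2)$ conduction states and $3(N+2)(N+3)$ valence states, so its dimension is
\begin{equation}\label{dim}
2(N+2)(2N+5).
\end{equation}
For $N=-1$, equation (\ref{v}) gives $E=0$ four times and $E=-\Delta$ twice. From now on $N\ge0$.

Consider the spherical case $\Lambda=\lambda I$, $c=0$, and put $\varepsilon=2\lambda$. On the shell $N$,
\begin{equation}\label{Ws}
W\mathbf v=\varepsilon\left\{[\mu(N+1)-\nu_2]\,\mathbf v+\nu_1\,\mathbf z\,(\boldsymbol\partial\cdot\mathbf v)+\nu_2\,\boldsymbol\partial\,(\mathbf z\cdot\mathbf v)\right\}.
\end{equation}
To separate the angular variables we use the Fischer decomposition of Clifford analysis [13], deriving the facts needed. The operators $s=\boldsymbol\sigma\cdot\mathbf z$ and $s^\dagger=\boldsymbol\sigma\cdot\boldsymbol\partial$ satisfy
\begin{gather*}
s^2=\mathbf z\cdot\mathbf z,\qquad (s^\dagger)^2=\boldsymbol\partial\cdot\boldsymbol\partial,\\
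s^\dagger s+ss^\dagger=2\,\mathbf z\cdot\boldsymbol\partial+3,\qquad
ss^\dagger=\mathbf z\cdot\boldsymbol\partial-\boldsymbol\sigma\cdot\mathbf L,
\end{gather*}
where $\mathbf L$ is the orbital angular momentum. Let $\chi$ be a homogeneous spinor polynomial of degree $p$ with $s^\dagger\chi=0$. As $s$ is injective, $s^\dagger$ is surjective, and these $\chi$ form a space of dimension $(p+1)(p+2)-p(p+1)=2(p+1)$. For $\phi_t=s^t\chi$, induction on $t$ gives
\begin{equation}\label{low}
s^\dagger\phi_t=[t]\,\phi_{t-1},\qquad
[t]=\begin{cases}t,& t\text{ even},\\ t+2p+2,& t\text{ odd}.\end{cases}
\end{equation}
It follows that $\|\phi_t\|^2=[t]\,\|\phi_{t-1}\|^2$. It also follows that functions $\phi_t$ with different $p$, or with orthogonal $\chi$, are orthogonal, and that
\[
\boldsymbol\sigma\cdot\mathbf L\,\phi_t=(K-1)\phi_t,\qquad K=(-1)^t(p+1).
\]
So $\phi_t$ has total angular momentum $j=p+\frac12$. Its orbital momentum is $l=p$ for even $t$ and $l=p+1$ for odd $t$.

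Take $0\le p\le N$ and $t=N-p$, and look for a solution in the form
\begin{equation}\label{ansatz}
u=y_0\,\phi_t,\qquad
\mathbf v=y_1\,\mathbf z\phi_t+y_2\,\boldsymbol\sigma\phi_{t+1}+y_3\,\boldsymbol\partial\phi_{t+2}.
\end{equation}
Put $\rho_1=[t+1]=N+2+K$ and $\rho_2=[t+2]=N+3-K$. By (\ref{low}) and Euler's identity,
\[
\boldsymbol\partial\cdot\mathbf v=x_1\phi_t,\qquad
\boldsymbol\sigma\cdot\mathbf v=x_2\phi_{t+1},\qquad
\mathbf z\cdot\mathbf v=x_3\phi_{t+2},
\]
where
\begin{equation}\label{M}
\begin{pmatrix}x_1\\x_2\\x_3\end{pmatrix}=M\begin{pmatrix}y_1\\y_2\\y_3\end{pmatrix},\qquad
M=\begin{pmatrix}N+3&\rho_1&\rho_1\rho_2\\1&3&\rho_2\\1&1&N+2\end{pmatrix}.
\end{equation}
We introduce the notation
\begin{gather*}
w=E+\varepsilon[\mu(N+1)-\nu_2],\qquad E_N=E_g+\varepsilon A(N+3),\\
g=P\sqrt\varepsilon,\qquad b=\varepsilon\nu_2,\qquad \delta=\Delta/3 .
\end{gather*}
Substituting (\ref{Ws}) and (\ref{ansatz}) into (\ref{c}) and (\ref{v}), we get a closed system:
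\begin{equation}\label{sys}
\begin{aligned}
(E-E_N)\,y_0&=g\,x_1, &\qquad w\,y_1&=g\,y_0-\varepsilon\nu_1x_1,\\
w\,y_2&=-\delta\,x_2, & w\,y_3&=-b\,x_3 .
\end{aligned}
\end{equation}
The last two equations have the coefficient rows $(\delta,\,w+\Delta,\,\delta\rho_2)$ and $(b,\,b,\,w+b(N+2))$. Their vector product is
\begin{equation}\label{y}
y_1=R(w),\qquad y_2=-\delta\,[w+b(K-1)],\qquad y_3=-b\,(w+2\delta).
\end{equation}
For this vector, (\ref{M}) gives $x_1=Q(w)$, $x_2=w[w+b(K-1)]$ and $x_3=w(w+2\delta)$. The two polynomials are
\begin{align}
R(w)&=w^2+[\Delta+b(N+2)]\,w+\delta b\,(2N+3+K),\label{R}\\
Q(w)&=(N+3)\,w^2+[\delta(2N+7-K)+bK(K-1)]\,w+\delta b\,(K^2-1).\label{Q}
\end{align}
Expanding the determinant of (\ref{sys}) along its last two rows, we obtain the equation for the energy spectrum:
\begin{equation}\label{quartic}
\boxed{\;(E-E_N)\left[\,wR(w)+2\lambda\nu_1Q(w)\,\right]=2\lambda P^2\,Q(w)\;}
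\end{equation}
Here $j=\frac12,\frac32,\dots,N+\frac12$ and $K=(-1)^{N-j+1/2}(j+\frac12)$.

We must check which roots correspond to nonzero states. The Gram matrix of the three vectors in (\ref{ansatz}) is $\|\phi_t\|^2\,{\rm diag}(1,\rho_1,\rho_1\rho_2)\,M$, and $\det M=K^2-1$. For $j\ge\frac32$ the vectors are therefore independent, and all four roots of (\ref{quartic}) are levels. For $j=\frac12$ the matrix $M$ has rank two, since its upper left $2\times2$ minor is $2N+7-K>0$. Its null vector represents the zero function and solves (\ref{sys}) with $y_0=0$, $w=0$. Thus for $j=\frac12$ one factor $w$ is cancelled in (\ref{quartic}), and three levels remain.

Two more series have $u=0$. For $p=N+1$ we have $t=-1$ and $K=-(N+2)$, and we keep only $y_2$ and $y_3$ in (\ref{ansatz}). Now $\rho_1=0$, so $\boldsymbol\partial\cdot\mathbf v=0$. The two vectors are independent, because the corresponding minor of $M$ equals $N+1$. The last two equations of (\ref{sys}) give $R(w)=0$, that is,
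\begin{equation}\label{edge1}
w=-\frac{\Delta+b(N+2)}2\pm\sqrt{\frac{[\Delta+b(N+2)]^2}4-\delta b\,(N+1)},\qquad j=N+\tfrac32 .
\end{equation}
For $p=N+2$ we take $\mathbf v=\boldsymbol\partial\chi$. Then $\boldsymbol\partial\cdot\mathbf v=\boldsymbol\sigma\cdot\mathbf v=0$ and $\mathbf z\cdot\mathbf v=(N+2)\chi$, so
\begin{equation}\label{edge2}
E=-2\lambda(\mu+\nu_2)(N+1),\qquad j=N+\tfrac52 .
\end{equation}

Each root occurs $2j+1$ times. States with different $p$, or with orthogonal $\chi$, are orthogonal, since their scalar products reduce to those of the $\phi_t$. The number of independent states found is
\[
3\cdot2+4\sum_{p=1}^N2(p+1)+2\cdot2(N+2)+2(N+3)=2(N+2)(2N+5),
\]
which equals (\ref{dim}). \emph{Hence (\ref{quartic}), (\ref{edge1}), (\ref{edge2}) and the shell $N=-1$ give the complete spectrum of the spherical dot.} All the roots are real, since $H$ is Hermitian.

The wave function belonging to a root of (\ref{quartic}) is (\ref{ansatz}) with the coefficients (\ref{y}) and $y_0=(wR+\varepsilon\nu_1Q)/g$. Its norm follows from the Gram matrix:
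\begin{equation}
\frac{\|\Psi\|^2}{\|\phi_t\|^2}=y_0^2+RQ-\delta\rho_1w\,[w+b(K-1)]^2-b\rho_1\rho_2w\,(w+2\delta)^2 .
\end{equation}
At special parameter values where this function vanishes, one takes the null vectors of (\ref{sys}) directly. In the coordinate representation $\mathbf z$ and $\boldsymbol\partial$ become $\mathbf a^\dagger/\sqrt\varepsilon$ and $\mathbf a/\sqrt\varepsilon$, and
\[
\phi_t\propto r^l e^{-\lambda r^2/2}L_{n}^{l+1/2}(\lambda r^2)\,\Omega_{jlj_z},\qquad N=2n+l,
\]
where $L_n^{l+1/2}$ is a Laguerre polynomial and $\Omega_{jlj_z}$ is a spherical spinor.

Let us consider several special cases and extensions.

\medskip\noindent\emph{No remote bands.} For $A=\mu=\nu_1=\nu_2=0$, equation (\ref{quartic}) factors into $E=0$ and
\[
E(E-E_g)(E+\Delta)=2\lambda P^2\left[(N+3)\Big(E+\frac{2\Delta}3\Big)-\frac\Delta3(K-1)\right].
\]
This is the spectrum given by equations (10) and (15) of [6]. The root $E=0$ is the flat heavy-hole band, which (\ref{quartic}) resolves into levels.

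That work also allows a different matrix element $(1+\kappa)P$ for the split-off band. To include it, replace $x_1$ by $x_1+\kappa\rho_1x_2/3$ in the first equation of (\ref{sys}), and add $\kappa gy_0/3$ to the right side of the equation for $y_2$. The system remains of fourth order.

\medskip\noindent\emph{Large dots.} For $\Delta>0$ and $\lambda\to0$ at fixed $N$, the roots of (\ref{quartic}) that are of order $\lambda$ obey, to leading order,
\begin{equation}
3w^2+[\,b(2N+3+K)+f(2N+7-K)\,]\,w+bf\,(K^2-1)=0,
\end{equation}
where $f=2\lambda(\nu_1+P^2/E_g)$. If $b+f\ne0$, then for large $N$ and fixed $K$ the two solutions form the ladders $E\simeq-\hbar^2\lambda N/m_{hh}$ and $E\simeq-\hbar^2\lambda N/m_{lh}$. The masses are the bulk heavy- and light-hole masses,
\[
\frac{\hbar^2}{2m_{hh}}=\mu,\qquad
\frac{\hbar^2}{2m_{lh}}=\mu+\frac23\Big(\nu_1+\nu_2+\frac{P^2}{E_g}\Big).
\]

\medskip\noindent\emph{Warping.} Let $\Lambda=\lambda I$ and $c\neq0$, and take the block $N=0$, $j=\frac12$, which contains the conduction state with no quanta. The operation $v_m\to z_m\partial_mv_m$ sends the three vectors of (\ref{ansatz}) to $\mathbf z\chi$, $\mathbf z\chi$ and $2\mathbf z\chi$. Since $x_1=3y_1+3y_2+6y_3$, it sends $\mathbf v$ to $\frac13x_1\mathbf z\chi$. The three levels of this block are therefore given exactly by (\ref{quartic}) with $\nu_1$ replaced by $\nu_1+c/3$.

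\medskip\noindent\emph{Triaxial dots.} Let $\Lambda={\rm diag}(\lambda_1,\lambda_2,\lambda_3)$ in the cubic axes, let $c$ be arbitrary, and let $\Delta=\nu_2=0$. Write $\mathbf z^{\mathbf n}=z_1^{n_1}z_2^{n_2}z_3^{n_3}$. For each spin direction the four states $u=\mathbf z^{\mathbf n}$ and $v_m=z_m\mathbf z^{\mathbf n}$ span an invariant space. Put
\[
\omega_m=2\lambda_m(n_m+1),\qquad h_m=2\mu\Big(\lambda_m+\sum_i\lambda_in_i\Big)+c\,\omega_m .
\]
After normalization, (\ref{c})--(\ref{W}) give the $4\times4$ matrix
\begin{equation}
H_{00}=E_g+A\sum_m\omega_m,\quad H_{0m}=P\sqrt{\omega_m},\quad
H_{mm'}=-h_m\delta_{mm'}-\nu_1\sqrt{\omega_m\omega_{m'}} .
\end{equation}
The remaining monomials are the states $v_m=z_m\mathbf z^{\mathbf n}$ with $n_m=-1$, and they have $E=-h_m$. So in this case too all levels are expressed in radicals.

\section{The Hole Levels and the Band Gap}

Terms quadratic in $\mathbf k$ are known to produce spurious solutions for some values of the band parameters [14,15]. The shell structure lets us decide when this happens in (\ref{c})--(\ref{W}), for arbitrary $\Lambda$ and $c$. We denote the extreme eigenvalues of $\Lambda$ by $\lambda_{\min}$ and $\lambda_{\max}$.

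For a complex $3\times3$ matrix $G$ put
\[
\mathcal D(G)=\mu\sum_{i,m}|G_{im}|^2+\nu_1|{\rm tr}\,G|^2+\nu_2\sum_{i,m}\overline{G_{im}}\,G_{mi}+c\sum_m|G_{mm}|^2 .
\]
By (\ref{W}), $\langle\mathbf v,W\mathbf v\rangle$ is the integral of $\mathcal D(G)$ with $G_{im}=a_iv_m$, summed over spin. Let $q$ be the minimum of $\mathcal D(T\zeta\otimes\eta)$ over complex unit vectors $\zeta,\eta$, and let $q_0$ be the same minimum for $T=I$. As $T$ is invertible, $q$ and $q_0$ have the same sign or are both zero.

First we compute $q_0$. The positivity of this family of forms has been classified in quantum information theory [16], but a direct derivation is short. We have
\[
\mathcal D(\zeta\otimes\eta)=\mu+\nu_1\Big|\sum_m\zeta_m\eta_m\Big|^2+\nu_2\Big|\sum_m\bar\zeta_m\eta_m\Big|^2+c\sum_m\tau_m^2,
\]
where $\tau_m=|\zeta_m\eta_m|$ and $\sum\tau_m\le1$. The difference $\mathcal D-\mu$ is homogeneous of degree two in $\tau$. Both $\tau=0$ and every nonnegative $\tau$ with $\sum\tau_m=1$ occur. So the minimum either equals $\mu$ or is reached at $\sum\tau_m=1$.

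In the latter case the phases of $\zeta_m\eta_m$ and $\bar\zeta_m\eta_m$ can be chosen independently. The moduli of the two sums then range independently from $d=\max(0,\,2\max_m\tau_m-1)$ to $1$. With $\nu^-=\min(\nu,0)$ and $\nu^+=\max(\nu,0)$, it remains to minimize
\[
\mu+\nu_1^-+\nu_2^-+(\nu_1^++\nu_2^+)\,d^2+c\sum_m\tau_m^2 .
\]
For $c\ge0$ the minimum is at $\tau_m=\frac13$. For $c<0$ we use $\sum\tau_m^2\le(1+d^2)/2$, with equality at $\tau=(\frac{1+d}2,\frac{1-d}2,0)$. The resulting expression is linear in $d^2$, so its minimum is at $d=0$ or $d=1$. Thus
\begin{equation}\label{q0}
q_0=\min\left\{\mu,\ \ \mu+\nu_1+\nu_2+c,\ \ \mu+\nu_1^-+\nu_2^-+\min\Big(\frac c3,\frac c2\Big)\right\}.
\end{equation}

Next we estimate $W$ on a shell by coherent states, following Berezin [17]. Write $a_i^\dagger a_j=a_ja_i^\dagger-2\Lambda_{ij}$ in (\ref{W}). Up to a constant matrix, whose norm we call $C$, the form of $W$ becomes the Gaussian integral of $\mathcal D(T\bar{\mathbf z}\otimes\mathbf v(\mathbf z))$. The integrand is at least $q|\mathbf z|^2|\mathbf v|^2$, and $\sum_i\|z_i\mathbf v\|^2=(N+4)\|\mathbf v\|^2$. Therefore
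\begin{equation}\label{Wlow}
W\ge q\,(N+4)-C\quad\text{on the shell } N.
\end{equation}
On the other hand, take the minimizing $\zeta,\eta$, and let $\mathbf v_0$ be $\eta\,(\zeta\cdot\mathbf z)^{N+1}$ times a constant unit spinor. Since $\|(\zeta\cdot\mathbf z)^n\|^2=n!$, we find
\begin{equation}\label{Wup}
\langle\mathbf v_0,W\mathbf v_0\rangle=q\,(N+1)\,\|\mathbf v_0\|^2 .
\end{equation}

Call the lowest $3(N+2)(N+3)$ levels of a shell its hole levels, and let $E_N^h$ be the highest of them. The minimax principle, applied to the valence subspace, gives
\begin{equation}\label{up}
E_N^h\le C-q\,(N+4).
\end{equation}
For $A>0$ apply it also to the span of $\mathbf v_0$ and all conduction states of the shell. We use (\ref{Wup}) together with
\begin{gather*}
2|P\langle\mathbf a^\dagger u,\mathbf v\rangle|\le\frac A2\|\mathbf a^\dagger u\|^2+\frac{2P^2}A\|\mathbf v\|^2,\\
2\lambda_{\min}(N+3)\|u\|^2\le\|\mathbf a^\dagger u\|^2\le2\lambda_{\max}(N+3)\|u\|^2 .
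\end{gather*}
The result is
\begin{equation}\label{down}
E_N^h\ge\min\left\{E_g+A\lambda_{\min}(N+3),\ \ -q\,(N+1)-\Delta-\frac{2P^2}A\right\}.
\end{equation}
Inequalities (\ref{up}) and (\ref{down}) give the criterion for confinement.

\emph{Let $A>0$. For a dot of any size and shape, as $N\to\infty$:}
\begin{itemize}
\item \emph{if $q_0>0$, then $E_N^h=-qN+O(1)$, so the holes are confined;}
\item \emph{if $q_0=0$, then $E_N^h$ stays bounded, so the spectrum is not discrete;}
\item \emph{if $q_0<0$, then $E_N^h\to+\infty$, so the hole levels are not bounded above.}
\end{itemize}
The condition $q_0>0$ is stronger than the corresponding bulk condition, which involves only real wave vectors. For $c=0$ it requires $\mu+\nu_1>0$ and $\mu+\nu_2>0$, in addition to the bulk inequalities $\mu>0$ and $\mu+\nu_1+\nu_2>0$.

\emph{For $q_0>0$ the whole spectrum is discrete if and only if $A\neq0$.} Indeed, for $A\ne0$ and large $N$, all eigenvalues of the conduction and valence blocks exceed a positive multiple of $N$ in modulus. The coupling between the blocks has norm $O(\sqrt N)$, so the levels leave every bounded interval. For $A=0$ the upper $(N+1)(N+2)$ levels of each shell are at least $E_g$. They are also bounded above uniformly in $N$, by (\ref{Wlow}) and
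\[
2|P\langle\mathbf a^\dagger u,\mathbf v\rangle|\le\frac{2\lambda_{\max}P^2}q\|u\|^2+q\,(N+3)\|\mathbf v\|^2 .
\]
Infinitely many levels then lie in a bounded interval.

Finally, let $A\ge0$ and $0<E<E_g$. The operator $B=E_g-E+A\,\mathbf a\cdot\mathbf a^\dagger$ is positive, so $u$ can be eliminated. Thus $E$ is a level exactly when the operator
\begin{equation}\label{S}
\mathcal S=-W-P^2\,\mathbf a^\dagger B^{-1}(\mathbf a\cdot\ )-\delta\,\boldsymbol\sigma(\boldsymbol\sigma\cdot\ )-E
\end{equation}
has a null vector in some shell. Put $\nu_*=\nu_1$ for $A>0$ and $\nu_*=\nu_1+P^2/E_g$ for $A=0$. Let $W_*$ and $\mathcal D_*$ denote $W$ and $\mathcal D$ with $\nu_1$ replaced by $\nu_*$. In both cases $\mathcal S\le-W_*-E$.

The eigenspaces of $\mathcal D_*$ are the antisymmetric matrices, the symmetric off-diagonal matrices, the traceless diagonal matrices and the multiples of the identity. Hence $\mathcal D_*\ge0$ is equivalent to
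\begin{equation}\label{gap}
\mu-\nu_2\ge0,\quad \mu+\nu_2\ge0,\quad \mu+\nu_2+c\ge0,\quad \mu+\nu_2+c+3\nu_*\ge0 .
\end{equation}
If (\ref{gap}) holds, then $\mathcal S\le-E<0$, and $E$ is not a level.

Conversely, suppose that (\ref{gap}) fails, and take $\Lambda=\lambda I$ and $N=0$. Then $v_m=\sum_iz_iG_{im}$ with an arbitrary spinor-valued matrix $G$. The first two terms of (\ref{S}) have the form $-\varepsilon\mathcal D(G)$, with $\nu_1$ replaced by $\nu_1+P^2/(E_g-E+3\varepsilon A)$. As $\varepsilon\to0$, the matrix $\mathcal S$ is negative definite. For large $\varepsilon$ it has a positive eigenvalue. This holds for every $E$ in the gap if $A>0$, and for all small $E>0$ if $A=0$. By continuity, $\mathcal S$ is singular at some intermediate $\varepsilon$. We have proved the following.

\emph{For $A\ge0$ the gap $0<E<E_g$ is free of levels for all $\Lambda$ if and only if (\ref{gap}) holds.}

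For $A>0$ the inequalities (\ref{gap}) are the non-strict form of the ellipticity conditions of Veprek, Steiger and Witzigmann [14], studied for $\nu_1=\nu_2$ in [15]. The argument above shows that for the Kane oscillator none of them can be weakened. When one of them fails, a given dot may still have an empty gap, but some spherical dot has a level inside it.

As in [6], the confinement (\ref{H}) is not a scalar potential. It carries its own spin-orbit term and zero-point shifts, and the scalar problem of [3] is not solved here. Inversion asymmetry and the orbital effect of a magnetic field are not included. Within these limits, the formulas describe electrons and all three kinds of holes with no basis truncation and no expansion in the confinement strength. They may serve as exact tests for eight-band numerical calculations.

\section*{References}

\begin{enumerate}
\item P.C. Sercel, K.J. Vahala, Phys. Rev. B 42, 3690 (1990).
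\item Al.L. Efros, M. Rosen, Phys. Rev. B 58, 7120 (1998).
\item T. Darnhofer, U. R\"ossler, Phys. Rev. B 47, 16020 (1993).
\item M.A. Semina, A.A. Golovatenko, A.V. Rodina, Cubic anisotropy of hole Zeeman splitting in semiconductor nanocrystals, arXiv:2310.15876 (2023).
\item M.A. Semina, O.O. Druzhinina, A.A. Golovatenko, A.V. Rodina, Exciton fine structure in nanocrystals: effect of cuboidal and spheroidal shapes, arXiv:2608.24663 (2026).
\item F.M. Gashimzade, A.M. Babaev, Kane Oscillator, arXiv:cond-mat/0104222 (2001); Fiz. Tverd. Tela 44, no.~1 (2002).
\item M. Moshinsky, A. Szczepaniak, J. Phys. A 22, L817 (1989).
\item A.M. Babayev, S. Cakmaktepe, The Singular Kane Oscillator, Chin. Phys. Lett. 23 (2006).
\item E. Sadurn\'i, J.M. Torres, T.H. Seligman, Dynamics of a Dirac oscillator coupled to an external field: A new class of solvable problems, arXiv:0902.1476 (2009).
\item C.R. Pidgeon, R.N. Brown, Phys. Rev. 146, 575 (1966).
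\item B.A. Foreman, Phys. Rev. B 48, 4964 (1993); 56, R12748 (1997).
\item V. Bargmann, Comm. Pure Appl. Math. 14, 187 (1961).
\item R. Delanghe, F. Sommen, V. Sou\v cek, Clifford Algebra and Spinor-Valued Functions, Kluwer, 1992.
\item R.G. Veprek, S. Steiger, B. Witzigmann, Phys. Rev. B 76, 165320 (2007).
\item D. Sytnyk, R. Melnik, The Luttinger-Kohn theory for multiband Hamiltonians: A revision of ellipticity requirements, arXiv:1808.06988 (2018).
\item S.-J. Park, Y.-G. Jung, J. Park, S.-G. Youn, A universal framework for entanglement detection under group symmetry, arXiv:2301.03849 (2023).
\item F.A. Berezin, Math. USSR Izv. 6, 1117 (1972).
\end{enumerate}

\end{document}
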